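\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\dm}{\diamond}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Linear stability of elliptic Lagrangian solutions\\ via two band functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear stability of Lagrange's elliptic triangle solutions is governed by a mass parameter $\beta\in[0,9]$ and the eccentricity $e\in[0,1)$. Hu, Long and Sun proved that three curves divide this rectangle into strongly stable, elliptic-hyperbolic and hyperbolic regions. We give a short proof of their theorem in full. For fixed $e$, the values of $\beta$ at which $\ex^{\ii\theta}$ is a multiplier form the graphs of two continuous functions of $\theta$, and the intermediate value theorem locates the multipliers. One identity, for the change of the second variation under a phase factor, gives both the Krein signs and the limit $e\to1$. The proof needs no action minimization theorem, iteration formula, splitting number or singular operator.
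\end{abstract}

\noindent{\bf Keywords:} three-body problem, Lagrangian solution, linear stability, Morse index, Krein form.

\noindent{\bf AMS Subject Classification:} 70F07, 37J25, 34C25.

\section{Introduction and main results}

Three point masses $m_1,m_2,m_3>0$ at positions $q_1,q_2,q_3\in\R^2$ move under gravitation according to
\[
\ddot q_i=\sum_{j\ne i}m_j\frac{q_j-q_i}{|q_j-q_i|^3},\qquad i=1,2,3.
\]
In Lagrange's solutions of 1772 the triangle stays equilateral while its vertices describe Kepler ellipses of a common eccentricity $e\in[0,1)$. The masses enter the stability problem only through
\[
\beta=\frac{27(m_1m_2+m_2m_3+m_3m_1)}{(m_1+m_2+m_3)^2}\in[0,9],
\]
where $\beta=0$ is included as a limiting value. Throughout the paper we put
\[
\rho=1+e\cos t,\qquad \delta=\sqrt{9-\beta},\qquad K=\frac1{2\rho}\diag(3+\delta,\,3-\delta).
\]
In the coordinates of Meyer and Schmidt \cite{MS}, the centre of mass and the Kepler motion split off from the linearized flow. What remains is the \emph{essential part} $\gamma=\gamma_{\beta,e}:[0,2\pi]\to\Sp(4)$, defined by
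\begin{equation}\label{ham}
\dot\gamma=J\begin{pmatrix}I_2&-J_2\\ J_2&I_2-K\end{pmatrix}\gamma,\quad\gamma(0)=I_4,
\qquad J=\begin{pmatrix}0&-I_2\\ I_2&0\end{pmatrix},\quad
J_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
We write $M=M_{\beta,e}=\gamma_{\beta,e}(2\pi)$.

The circular case goes back to Gascheau and Routh. Roberts \cite{Ro} and Meyer and Schmidt \cite{MS} treated small $e$. Mart\'{\i}nez, Sam\`a and Sim\'o \cite{MSS} studied both ends of the range of $e$ and computed the whole diagram numerically. Hu and Sun \cite{HS} related stability to the Morse indices of the iterated orbit. Building on this, Hu, Long and Sun \cite{HLS} proved Theorems \ref{T1} and \ref{T2} below, which cover the whole rectangle.

The diagram is now known in finer detail. Hu, Wu and Zhu \cite{HWZ} showed that the two $-1$ degeneracy curves are disjoint for $e>0$. Wang and Zhou \cite{WZ} obtained algebraic collision curves from a Riccati decomposition due to Tschauner. Hu and Wu \cite{HW} determined all regions and Jordan forms, using Fourier estimates, the Riccati decomposition, monodromy in complex time and expansions at $e=1$. Both \cite{WZ} and \cite{HW} refer to \cite{HLS} for some of their input. We neither use nor reprove these refinements. Our aim is a short proof of the results of \cite{HLS}, starting from \eqref{ham}.

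Let $\U$ be the unit circle in $\C$, and let $i_\omega(\gamma)$, $\omega\in\U$, be the Maslov-type index \cite{Lo}. A symplectic matrix is \emph{hyperbolic} if it has no eigenvalue on $\U$. It is \emph{linearly stable} if it is diagonalizable with spectrum in $\U$, and \emph{strongly linearly stable} if all nearby symplectic matrices are linearly stable. Conjugacy in the symplectic group is denoted by $\approx$. For $A,B\in\Sp(2)$, the matrix $A\dm B$ acts by $A$ on the coordinates $1,3$ and by $B$ on the coordinates $2,4$. Finally $R(\theta)=\exp(\theta J_2)$ and $D(\lambda)=\diag(\lambda,\lambda^{-1})$.

\begin{theorem}[{\cite[Theorem 1.1]{HLS}}]\label{T1}
On $[0,9]\times[0,1)$ we have $i_1(\gamma_{\beta,e})=0$, and $1$ is an eigenvalue of $M_{\beta,e}$ exactly when $\beta=0$.
\end{theorem}

The main theorem describes the three curves. We keep the original numbering of its items.

\begin{theorem}[{\cite[Theorem 1.2]{HLS}}]\label{T2}
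There are functions $\beta_1,\beta_2$ on $[0,1)$ with the following properties. Put $\beta_s=\min(\beta_1,\beta_2)$, $\beta_m=\max(\beta_1,\beta_2)$ and
\[
\beta_k(e)=\sup\{\beta'\in[0,9]\mid M_{\beta,e}\text{ has an eigenvalue on }\U\text{ for all }\beta\in[0,\beta']\},
\]
and let $\Gamma_s,\Gamma_m,\Gamma_k$ be the graphs of these three functions.
\begin{enumerate}
\item[(i)] The functions $\beta_1,\beta_2$ are real analytic, with values in $(0,9)$.
\item[(ii)] Both equal $3/4$ at $e=0$ and tend to $0$ as $e\to1$, and $-\beta_1'(0)=\beta_2'(0)=\sqrt{33}/4$. They agree only at isolated points, so $\Gamma_s$ and $\Gamma_m$ are distinct and piecewise analytic.
\item[(iii)] The index $i_{-1}(\gamma_{\beta,e})$ is $2$ for $\beta<\beta_s(e)$, is $1$ for $\beta_s(e)\le\beta<\beta_m(e)$, and is $0$ for $\beta\ge\beta_m(e)$. The matrix $M$ has the eigenvalue $-1$ exactly on $\Gamma_s\cup\Gamma_m$.
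\item[(iv)] $\beta_s\le\beta_m\le\beta_k<9$.
\item[(v)] $M_{\beta,e}$ is hyperbolic if and only if $\beta>\beta_k(e)$. Thus $\beta_k(e)$ is the infimum of the hyperbolic values of $\beta$, and $\Gamma_k$ is the boundary of the hyperbolic region in the rectangle.
\item[(vi)] $\beta_k$ is continuous.
\item[(vii)] $\beta_k(e)\to0$ as $e\to1$.
\item[(viii)] $\beta_m<\beta_k$ on $[0,\tilde e)$ for some $\tilde e\in(0,1]$.
\item[(ix)] If $0<\beta<\beta_s(e)$, then $M\approx R(\theta_1)\dm R(\theta_2)$ with $\theta_1,\theta_2\in(\pi,2\pi)$, and $M$ is strongly linearly stable.
\item[(x)] If $\beta_s(e)<\beta<\beta_m(e)$, then $M\approx D(\lambda)\dm R(\theta)$ with $-1\ne\lambda<0$ and $\theta\in(\pi,2\pi)$, and $M$ is linearly unstable.
\item[(xi)] If $\beta_m(e)<\beta<\beta_k(e)$, then $M\approx R(\theta_1)\dm R(\theta_2)$ with $0<2\pi-\theta_2<\theta_1<\pi$, and $M$ is strongly linearly stable.
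\end{enumerate}
\end{theorem}

The limits in (ii) and (vii) come from an explicit bound. It is not sharp, since the true order is $(1-e)^{1/4}$ by \cite{HW}, but its proof takes only a few lines.

\begin{theorem}\label{T3}
Let $L(e)=\int_0^{2\pi}(1+e\cos t)^{-1/2}dt$. Then $\beta_k(e)\le36\pi^2/L(e)^2$.
\end{theorem}

The proof differs from that of \cite{HLS} in three main ways.
\begin{itemize}
\item The indices at $\beta=0$ are read off from four explicit solutions. This replaces the minimization theorems of Gordon, Venturelli and Zhang--Zhou, and the Kepler computations of \cite{HS}.
\item We vary the multiplier $\ex^{\ii\theta}$. The values of $\beta$ at which it occurs are two continuous \emph{band functions} $h_-(\theta)\le h_+(\theta)$, which vanish at $\theta=0$, and
\[
\beta_s=h_-(\pi),\qquad\beta_m=h_+(\pi),\qquad\beta_k=\max h_+ .
\]
The intermediate value theorem and a sign test then replace the iteration formula, the splitting numbers and the stability criteria of \cite{HS}.
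\item The identity behind the sign test, Lemma \ref{Lphase}, also proves Theorem \ref{T3}. This replaces the study of singular forms at $e=1$ in \cite[\S5]{HLS}.
\end{itemize}

Several ingredients are borrowed. The reduction to a compact operator, the reflection splitting and the method of computing the slopes are those of \cite[\S\S6--7]{HLS}. A short treatment of the two $-1$ curves is also given in \cite[\S2]{HW}. Lemma \ref{L9} is known; see \cite[\S4]{WZ} and compare \cite{HO}. The explicit Kepler solutions are classical in the theory of orbital rendezvous \cite{YA}, and Kepler indices were computed without Gordon's theorem in \cite{KOP}. Band functions and phase-twisted trial functions are standard in Floquet--Bloch theory. The link between index jumps and Krein signs goes back to Bott and Krein; see \cite{Ek}, and \cite{KM} for its graphical form. The contribution here is the deduction of the whole theorem from the two band functions, together with the argument for Theorem \ref{T3}.

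Section 2 lists the general facts that we quote. Sections 3--7 prove Theorems \ref{T1}--\ref{T3}. Section 8 is a supplement, which recovers the normal forms on the three curves \cite[Theorem 1.8]{HLS}.

\section{Preliminaries}

From now on we allow $-1<e<1$. We write $\ip uv=\sum u_j\bar v_j$, and integrals are over $[0,2\pi]$ unless indicated otherwise.

\subsection{The second variation and its indices}

Put $\nabla=d/dt+J_2$. For a complex solution $(p,z)$, the system \eqref{ham} reads $p=\nabla z$, $\nabla p=(K-I_2)z$. With $z=(x,y)$ this is
\begin{equation}\label{ode}
\ddot x-2\dot y=\frac{3+\delta}{2\rho}\,x,\qquad \ddot y+2\dot x=\frac{3-\delta}{2\rho}\,y .
\end{equation}
Consider the Hermitian form and the spaces
\begin{gather*}
Q(z)=Q_{\beta,e}(z)=\int\big(|\nabla z|^2-|z|^2+\ip{Kz}{z}\big)\,dt,\\
H_\theta=\{z\in W^{1,2}([0,2\pi],\C^2)\mid z(2\pi)=\ex^{\ii\theta}z(0)\}.
\end{gather*}
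Let $\ind(\theta)$ be the largest dimension of a subspace of $H_\theta$ on which $Q$ is negative definite, and let $\nul(\theta)$ be the dimension of the kernel of $Q|_{H_\theta}$. By integration by parts, this kernel consists of the solutions of \eqref{ode} with $(p(0),z(0))\in\ker(M-\ex^{\ii\theta}I_4)$.

For a periodic Lagrangian system whose Hessian in the velocities is positive definite, the Morse index under the condition $z(2\pi)=\omega z(0)$ equals the index $i_\omega$ of the associated linear Hamiltonian system \cite[Theorem 7.3.4]{Lo}. In our case,
\begin{equation}\label{dict}
i_\omega(\gamma_{\beta,e})=\ind(\theta),\qquad\omega=\ex^{\ii\theta}.
\end{equation}
This serves only to translate the index statements in Theorems \ref{T1} and \ref{T2}(iii). All our arguments concern $\ind$.

\subsection{The Krein form}

The Hermitian form $\kappa(p,z)=\operatorname{Im}\ip pz$ on $\C^4$ is preserved by $\Sp(4)$ and changes sign under complex conjugation. In particular $\kappa(z):=\operatorname{Im}\ip{\nabla z}{z}$ is constant along each solution of \eqref{ode}. We use two standard facts about a matrix $M\in\Sp(4)$; see \cite[Chapter I]{Ek} and \cite[Chapter 1]{Lo}.
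\begin{itemize}
\item[(K1)] If $\ex^{\ii\theta}$, $0<\theta<\pi$, is a semisimple eigenvalue, then $\kappa$ is non-degenerate on its eigenspace. Up to $\approx$, each positive square of $\kappa$ there splits off a $\dm$-factor $R(\theta)$, and each negative square a factor $R(2\pi-\theta)$.
\item[(K2)] If $M$ is linearly stable and $\kappa$ is definite on every eigenspace, then $M$ is strongly linearly stable.
\end{itemize}
To check the sign in (K1), note that $(1,-\ii)$ is an eigenvector of $R(\theta)$ for $\ex^{\ii\theta}$ and has $\kappa=1$.

\section{Indices on the three boundary segments}

\subsection{The segment $\beta=9$}

We split the form as
\[
Q=P-\delta W,\qquad P=Q_{9,e},\qquad W(z)=\int\frac{|y|^2-|x|^2}{2\rho}\,dt .
\]

\begin{lemma}\label{L9}
For $z\in H_\theta$,
\[
P(z)=\int\Big(\Big|\nabla z-\frac{\dot\rho}{\rho}z\Big|^2+\frac{|z|^2}{2\rho}\Big)dt .
\]
\end{lemma}

\begin{proof}
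Let $g=\dot\rho/\rho$. Since $\ddot\rho=1-\rho$, we have $\dot g+g^2=1/\rho-1$. Expand the square and integrate the cross term $-g\frac{d}{dt}|z|^2$ by parts.
\end{proof}

Thus $P$ is an inner product on $H_\theta$ equivalent to the usual one. As $H_\theta$ embeds compactly in $L^2$, we have $W(z)=P(Tz,z)$ for a compact $P$-self-adjoint operator $T$. The form $W$ is positive definite on the subspace $x=0$, so $T$ has infinitely many positive eigenvalues $\mu_1\ge\mu_2\ge\cdots$. They are given by
\[
\mu_j(\theta,e)=\max_{\dim V=j}\ \min_{0\ne z\in V}\frac{W(z)}{P(z)} .
\]
The substitution $z=\ex^{\ii\theta t/2\pi}w$ moves both forms to the fixed space $H_0$, where they are norm-continuous in $(\theta,e)$. Hence each $\mu_j$ is continuous. Diagonalizing $T$ gives
\begin{equation}\label{count}
\ind(\theta)=\#\{j\mid\delta\mu_j>1\},\qquad\nul(\theta)=\#\{j\mid\delta\mu_j=1\}.
\end{equation}
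In particular, the index is constant along any path of parameters on which the nullity is constant.

\subsection{The segment $e=0$}

\begin{lemma}\label{Lcirc}
Let $e=0$. Then $\ind(\theta)$ is the number of $n\in\frac{\theta}{2\pi}+\Z$ with $\beta<4n^2(1-n^2)$, and $\nul(\theta)$ is the number with $\beta=4n^2(1-n^2)$.
\end{lemma}

\begin{proof}
The Fourier modes $\ex^{\ii nt}\C^2$ are $Q$-orthogonal. On each of them $Q/2\pi$ has the matrix $n^2I_2-2\ii nJ_2+K$, with trace $2n^2+3>0$ and determinant $n^4-n^2+\beta/4$.
\end{proof}

\subsection{The segment $\beta=0$}

\begin{lemma}\label{L0}
Let $\beta=0$. For every $e$, the pair $(\ind(\theta),\nul(\theta))$ is $(0,3)$ if $\theta=0$, and is $(2,0)$ if $0<\theta<2\pi$.
\end{lemma}

\begin{proof}
The equations say that $\dot y+2x$ is constant and $\ddot x-2\dot y=3x/\rho$. With $\eta(t)=\int_0^t\rho^{-2}$, they have the solutions
\[
(0,1),\qquad \ex^{\ii t}\big(\rho,\ \ii(1+\rho)\big),\qquad\big(2+3\rho\dot\rho\,\eta,\ -3\rho^2\eta\big).
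\]
Indeed, $\dot y+2x$ equals $0$, $e$, $1$ respectively, and $\ddot x-2\dot y$ equals $0$, $3\ex^{\ii t}$, $6/\rho+9\dot\rho\eta$. The first solution and the real and imaginary parts of the second are independent and periodic. The last is unbounded. Hence $\nul(0)=3$.

Since $\det M=1$, all four eigenvalues of $M$ are then $1$, so $\nul(\theta)=0$ for $0<\theta<2\pi$. The nullities do not depend on $e$, and therefore neither do the indices. At $e=0$, Lemma \ref{Lcirc} counts the $n\in\frac\theta{2\pi}+\Z$ with $0<|n|<1$.
\end{proof}

\section{Non-degeneracy and the hyperbolic region}

For $0\le\theta\le\pi$ define the continuous functions
\[
h_+(\theta,e)=9-\mu_1(\theta,e)^{-2},\qquad h_-(\theta,e)=9-\mu_2(\theta,e)^{-2}.
\]
We omit $e$ when it is fixed.

\begin{proposition}\label{Pband}
{\rm(a)} We have $h_\pm(0)=0$, and $0<h_-(\theta)\le h_+(\theta)<9$ for $0<\theta\le\pi$.

{\rm(b)} If $(\beta,\theta)\ne(0,0)$, then $\ind(\theta)$ is the number of signs $\pm$ with $h_\pm(\theta)>\beta$, and $\nul(\theta)$ is the number with $h_\pm(\theta)=\beta$.

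{\rm(c)} For each $\beta$, the functions $h_+-\beta$ and $h_--\beta$ have together at most two zeros in $(0,\pi)$, a common zero being counted twice. If they have two, then $M$ is diagonalizable with spectrum in $\U\setminus\R$.
\end{proposition}

\begin{proof}
By Lemma \ref{L0} and \eqref{count} with $\delta=3$, we have $\mu_1=\mu_2=\mu_3=1/3$ at $\theta=0$, and $\mu_2>1/3>\mu_3$ for $0<\theta\le\pi$. This gives (a). It also shows that $\delta\mu_3<1$ unless $(\beta,\theta)=(0,0)$, so (b) is a restatement of \eqref{count}. By (b), $k$ zeros give $k$ independent eigenvectors with eigenvalues on the open upper half of $\U$. With their conjugates these are $2k$ independent vectors in $\C^4$, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $\beta>0$ take $\theta=0$ in (a) and (b). For $\beta=0$ use Lemma \ref{L0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, items (iii)--(vi) and (viii)]
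We take $\beta_1(e),\beta_2(e)$ to be the two numbers $h_\pm(\pi,e)$, in an order to be fixed in Section 6. Then $\beta_s=h_-(\pi)$ and $\beta_m=h_+(\pi)$, and (iii) is Proposition \ref{Pband}(b) at $\theta=\pi$.

The real matrix $M$ has an eigenvalue on $\U$ exactly when $\beta$ is a value of $h_+$ or $h_-$ on $[0,\pi]$. By (a) and continuity, these values fill the interval $[0,\max h_+]$. Hence
\[
\beta_k(e)=\max_{0\le\theta\le\pi}h_+(\theta,e),
\]
and (iv), (v) and (vi) follow. Lemma \ref{Lcirc} gives $\beta_s(0)=\beta_m(0)=3/4$ and $\beta_k(0)=1$, so (viii) holds by continuity.
\end{proof}

\section{The limit $e\to1$}

\begin{lemma}\label{Lphase}
Let $z$ lie in the kernel of $Q|_{H_\theta}$, and let $\varphi$ be a real $C^1$ function with $\varphi(2\pi)-\varphi(0)=\alpha$. Then $\ex^{\ii\varphi}z\in H_{\theta+\alpha}$ and
\[
Q(\ex^{\ii\varphi}z)=2\alpha\,\kappa(z)+\int\dot\varphi^2|z|^2\,dt .
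\]
\end{lemma}

\begin{proof}
We have $|\nabla(\ex^{\ii\varphi}z)|^2=|\nabla z+\ii\dot\varphi z|^2=|\nabla z|^2+2\dot\varphi\,\kappa(z)+\dot\varphi^2|z|^2$. Integrate, using that $\kappa(z)$ is constant and $Q(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{L0}, $Q_{0,e}\ge0$ on $H_0$. Also $1-\delta/3=\beta/(9+3\delta)\ge\beta/18$. Lemma \ref{L9} therefore gives
\begin{equation}\label{gap}
Q(w)=\frac\delta3\,Q_{0,e}(w)+\Big(1-\frac\delta3\Big)P(w)\ge\frac{\beta}{36}\int\frac{|w|^2}{\rho}\,dt,\qquad w\in H_0 .
\end{equation}
Let $\beta=\beta_k(e)$. For some $\theta\in(0,\pi]$ the kernel of $Q|_{H_\theta}$ contains a $z$ with $\int|z|^2\rho^{-1}dt=1$. Choose $\dot\varphi=\alpha/(L\sqrt\rho)$, where $L=L(e)$ and $\alpha$ is $-\theta$ or $2\pi-\theta$. In both cases $\ex^{\ii\varphi}z\in H_0$, so \eqref{gap} and Lemma \ref{Lphase} give
\[
\frac\beta{36}\le2\alpha\,\kappa(z)+\frac{\alpha^2}{L^2}.
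\]
Average these two inequalities with the weights $1-\theta/2\pi$ and $\theta/2\pi$. The terms with $\kappa(z)$ cancel, and we obtain $\beta/36\le\theta(2\pi-\theta)/L^2\le\pi^2/L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, item (vii)]
The function $(1+\cos t)^{-1/2}$ is not integrable. By Fatou's lemma $L(e)\to\infty$ as $e\to1$, and Theorem \ref{T3} applies.
\end{proof}

\section{The two $-1$ degeneracy curves}

\begin{proof}[Proof of Theorem \ref{T2}, items (i) and (ii)]
The range of $\beta_1,\beta_2$ and their value at $0$ were found in Section 4. Their limits follow from (iv) and (vii). It remains to order them analytically and to find the slopes.

Extend the elements of $H_\pi$ antiperiodically to $\R$. The involution $(x(t),y(t))\mapsto(-x(-t),y(-t))$ preserves $P$ and $W$. Hence $T$ preserves the splitting $H_\pi=E_1\oplus E_2$, where
\[
E_1=\{x\text{ odd},\ y\text{ even}\},\qquad E_2=\{x\text{ even},\ y\text{ odd}\}.
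\]
At $(\beta,e)=(3/4,0)$ we have $\delta=\sqrt{33}/2$ and $K=\diag(\frac1r-\frac14,\,r-\frac14)$ with $r=(7-\sqrt{33})/4$. There \eqref{ode} has the solutions
\[
z_1=\big(r\sin\tfrac t2,\ \cos\tfrac t2\big)\in E_1,\qquad z_2=\big(r\cos\tfrac t2,\ -\sin\tfrac t2\big)\in E_2 .
\]
So at $e=0$ each $E_j$ carries exactly one of the two eigenvalues of $T$ above $1/3$. This persists for all $e$, because $1/3$ is never an eigenvalue by Lemma \ref{L0}. Write the eigenvalue on $E_j$ as $1/\delta_j(e)$, and put $\beta_j=9-\delta_j^2$.

The forms $P,W$ are analytic in $e$ and $P$ is coercive, so $T|_{E_j}$ is an analytic family of bounded operators. An isolated simple eigenvalue of such a family is analytic and has, locally, an analytic eigenvector \cite[Chapter VII, \S1.3]{Ka}. This proves (i).

Along the $j$-th curve, $Q$ vanishes on this eigenvector. Differentiate at $e=0$. The derivative of the eigenvector drops out because $z_j$ is in the kernel, leaving
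\[
0=-\delta_j'(0)\,W(z_j)-\int\cos t\,\ip{Kz_j}{z_j}\,dt
=-\frac\pi2(1-r^2)\,\delta_j'(0)-(-1)^j\,\frac\pi8(1-r^2).
\]
Thus $\delta_j'(0)=-(-1)^j/4$ and $\beta_j'(0)=(-1)^j\sqrt{33}/4$. In particular the analytic function $\beta_1-\beta_2$ is not identically zero, so its zeros are isolated.
\end{proof}

\section{The non-hyperbolic regions}

Fix $e$. Lemma \ref{Lphase} gives the following test for the sign of $\kappa$.

\begin{lemma}\label{Lsign}
Let $z$ lie in the kernel of $Q|_{H_\theta}$. Then $\ind(\theta+\alpha)>\ind(\theta)$ for all sufficiently small $\alpha$ with $\alpha\kappa(z)<0$.
\end{lemma}

\begin{proof}
Let $V\subset H_\theta$ be a negative definite subspace of dimension $\ind(\theta)$. It is $Q$-orthogonal to $z$. The form $u\mapsto Q(\ex^{\ii\alpha t/2\pi}u)$ differs from $Q$ by $O(\alpha)$, and its value at $z$ is $2\alpha\kappa(z)+O(\alpha^2)$ by Lemma \ref{Lphase}. So there are $c,C>0$ such that, for small $\alpha$ of the given sign,
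\[
Q\big(\ex^{\ii\alpha t/2\pi}(v+\zeta z)\big)\le-c\|v\|^2+C|\alpha|\,\|v\|\,|\zeta|-|\alpha\kappa(z)|\,|\zeta|^2,\qquad v\in V,\ \zeta\in\C .
\]
When $C^2|\alpha|<4c|\kappa(z)|$, this makes $Q$ negative definite on $\ex^{\ii\alpha t/2\pi}(V\oplus\C z)\subset H_{\theta+\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, items (ix)--(xi)]
Below, (b) and (c) refer to Proposition \ref{Pband}.

\smallskip
{\bf(ix)} Here $h_\pm(0)<\beta<h_\pm(\pi)$, so each of $h_\pm-\beta$ has a zero in $(0,\pi)$. By (c), each has exactly one, and $M$ is diagonalizable with spectrum in $\U\setminus\R$. By (b), $\ind(\theta)$ is non-decreasing on $[0,\pi]$. Lemma \ref{Lsign} therefore forces $\kappa\le0$ on the eigenspaces of the eigenvalues in the upper half plane. By (K1), $\kappa$ is negative definite there and both rotation angles lie in $(\pi,2\pi)$. Strong stability follows from (K2).

\smallskip
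{\bf(x)} Here $h_+-\beta$ has opposite signs at $0$ and $\pi$, while $h_--\beta$ is negative at both ends. The first function changes sign an odd number of times and the second an even number. By (c) there is just one sign change, that of $h_+-\beta$ at some $\theta'$. There is no other zero. Indeed, such a zero would be a strict local extremum, and a small change of $\beta$ would split it in two while keeping the sign change, against (c).

The characteristic polynomial of $M$ is $(\lambda^2-2\lambda\cos\theta'+1)(\lambda^2-\tau\lambda+1)$ with $\tau$ real, so
\[
\det(M+I_4)=(2+2\cos\theta')(2+\tau).
\]
By (iii) this determinant, and hence $2+\tau$, has a constant sign for $\beta\in(\beta_s,\beta_m)$. As $\beta\downarrow\beta_s$ the determinant tends to $0$, while $\theta'$ stays away from $\pi$ because $h_+(\pi)>\beta_s$. Thus $\tau\to-2$, and $\tau<2\cos\theta'$ for $\beta$ near $\beta_s$. If $\tau\ge-2$ there, then $\arccos(\tau/2)$ would be a second zero. Hence $\tau<-2$, first near $\beta_s$ and then on the whole interval.

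Finally $\ind=0$ on $[0,\theta')$, so $\kappa\le0$ at the simple eigenvalue $\ex^{\ii\theta'}$ by Lemma \ref{Lsign}. By (K1), $M\approx D(\lambda)\dm R(2\pi-\theta')$, where $\lambda+\lambda^{-1}=\tau<-2$.

\smallskip
{\bf(xi)} Here $h_+-\beta$ is negative at $0$ and $\pi$ and positive somewhere between. So it has two zeros $\theta'<\theta''$, and by (c) there are no others. The four eigenvalues $\ex^{\pm\ii\theta'},\ex^{\pm\ii\theta''}$ are simple, and $\ind=0$ on $[0,\theta')\cup(\theta'',\pi]$. Lemma \ref{Lsign} and (K1) give $\kappa<0$ at $\ex^{\ii\theta'}$ and $\kappa>0$ at $\ex^{\ii\theta''}$. Hence $M\approx R(\theta'')\dm R(2\pi-\theta')$, and (K2) applies.

\smallskip
All items of Theorem \ref{T2} are now proved.
\end{proof}

\section{Normal forms on the three curves}

The normal forms on the curves follow by passing to the limit in (ix)--(xi). Put
\[
N_1(-1,a)=\begin{pmatrix}-1&a\\0&-1\end{pmatrix},\quad
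N_2(\ex^{\ii\theta},b)=\begin{pmatrix}R(\theta)&b\\0&R(\theta)\end{pmatrix},\quad
M_2(-1,c)=\left(\begin{smallmatrix}-1&1&c_1&0\\0&-1&c_2&c_2\\0&0&-1&0\\0&0&-1&-1\end{smallmatrix}\right),
\]
where $b=\left(\begin{smallmatrix}b_1&b_2\\b_3&b_4\end{smallmatrix}\right)$. We quote three facts of linear algebra from \cite[Chapter 1]{Lo}.
\begin{itemize}
\item A matrix in $\Sp(2)$ with eigenvalue $-1$ is $\approx N_1(-1,a)$ with $a\in\{0,\pm1\}$.
\item A non-diagonalizable matrix in $\Sp(4)$ with spectrum $\{\ex^{\pm\ii\theta}\}$, $0<\theta<\pi$, is $\approx N_2(\ex^{\ii\theta},b)$ with $b_2\ne b_3$.
\item A matrix in $\Sp(4)$ with a single Jordan block, at $-1$, is $\approx M_2(-1,c)$ with $c_2\ne0$.
\end{itemize}

\begin{theorem}[{cf.\ \cite[Theorem 1.8]{HLS}}]\label{T4}
Fix $e\in[0,1)$. The following hold, with some $\theta\in(\pi,2\pi)$ in {\rm(1)--(3)}.
\begin{enumerate}
\item[(1)] If $\beta=\beta_s<\beta_m$, then $M\approx N_1(-1,1)\dm R(\theta)$.
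\item[(2)] If $\beta=\beta_s=\beta_m<\beta_k$, then $M\approx(-I_2)\dm R(\theta)$.
\item[(3)] If $\beta_s<\beta=\beta_m<\beta_k$, then $M\approx N_1(-1,-1)\dm R(\theta)$.
\item[(4)] If $\beta_m<\beta=\beta_k$, then $M\approx N_2(\ex^{\ii\theta},b)$ with $0<\theta<\pi$ and $b_2>b_3$.
\item[(5)] If $\beta_s<\beta=\beta_m=\beta_k$, then $M\approx N_1(-1,1)\dm D(\lambda)$ with $-1\ne\lambda<0$, or $M\approx M_2(-1,c)$ with $c_2\ne0$.
\item[(6)] If $\beta=\beta_s=\beta_m=\beta_k$, then $M\approx N_1(-1,1)\dm N_1(-1,1)$.
\end{enumerate}
In case {\rm(2)}, $M$ is linearly stable but not strongly so. In the other cases it is linearly unstable.
\end{theorem}

\begin{proof}
The real quadratic form $F(v)=\ip{Mv}{Jv}$ is $M$-invariant and is compatible with $\approx$ and $\dm$. It equals $\sin\theta\,|v|^2$ for $R(\theta)$, and $-av_2^2$ for $N_1(-1,a)$. By (ix) and continuity, $F\le0$ at $\beta=\beta_s$. We also use two remarks. Invariant planes belonging to disjoint parts of the spectrum vary continuously with $\beta$. At $\beta=\beta_k$ there is no simple eigenvalue on $\U$, since the symmetry $\lambda\mapsto1/\bar\lambda$ would keep it on $\U$ for slightly larger $\beta$.

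(1)--(3) Since $0<\beta<\max h_+$, there is an eigenvalue in $\U\setminus\R$. So $M\approx N_1(-1,a)\dm R(\theta)$, and $a=0$ exactly when $\nul(\pi)=2$, that is, in case (2). In (1) and (2), $F\le0$ gives $a\ge0$ and $\sin\theta<0$. In (3), the two factors are the limits of $R(\theta_1)$ and $R(\theta_2)$ from (xi), in this order, because $\ex^{\ii\theta_1}$ is the nearer to $-1$. The signs of $F$ give $a\le0$ and $\sin\theta<0$.

(4) There is an eigenvalue $\ex^{\ii\theta}$ with $0<\theta<\pi$, and it is double. The proof of (xi) shows that $h_-$ takes no value in $(\beta_m,\beta_k)$. So $h_-\le\beta_m$ and $\nul(\theta)=1$, whence $M\approx N_2(\ex^{\ii\theta},b)$ with $b_2\ne b_3$. Consider
\[
G(v)=\big\langle M\big(M+M^{-1}-\tfrac12(\tr M)I_4\big)v,\ Jv\big\rangle .
\]
For the normal form in (xi), $G=(\cos\theta_1-\cos\theta_2)(\sin\theta_1|v'|^2-\sin\theta_2|v''|^2)\le0$, where $v',v''$ are the components of $v$ in the two planes. So $G\le0$ at $\beta_k$. For $N_2(\ex^{\ii\theta},b)$ one finds $G(p,z)=-(b_2-b_3)\sin\theta\,|z|^2$. Hence $b_2>b_3$.

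(5) The eigenvalue $-1$ has even algebraic multiplicity, and $\nul(\pi)=1$. By (x) and the second remark, all eigenvalues are negative. If they all equal $-1$, we get $M_2(-1,c)$. Otherwise $M\approx N_1(-1,a)\dm D(\lambda)$ with $a\ne0$. The first factor is the limit of the rotation in (x), so $a=1$.

(6) By (ix) and the second remark, all eigenvalues equal $-1$. The kernel of the form $F\le0$ is then the plane $Z=\ker(M-M^{-1})=\ker(M+I_4)$. On $\R^4/Z$ the map $M$ preserves a definite form, so it is minus the identity. Hence the range of $M+I_4$, which is the symplectic complement of $Z$, equals $Z$. Therefore $M\approx\left(\begin{smallmatrix}-I_2&S\\0&-I_2\end{smallmatrix}\right)$ with $S$ symmetric and invertible. Here $F(p,z)=-\ip{Sz}{z}$, so $S>0$, and a further conjugation makes $S=I_2$.

The stability statements are read off from the normal forms, since $-I_2$ is a limit of hyperbolic matrices $D(\lambda)$.
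\end{proof}

By the strict separation theorem of \cite{HWZ}, case (2) occurs only at $e=0$ and case (6) never occurs.

\end{document}
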